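\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\newcommand{\Dthick}{\widetilde{\Delta}_{\mathrm{inj}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{A short proof of homological stability for $E_1$-modules over $E_2$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich showed that a graded $E_1$-module over an $E_2$-algebra whose canonical
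resolution is highly connected has homological stability with constant, abelian, and
finite degree coefficients. We give a short proof of these theorems, in the original
ranges or better. It rests on an elementary acyclicity criterion and on one observation:
the double complex of the resolution has a subcomplex that behaves as if the coefficients
were constant, and the quotient involves only coefficients of smaller degree. No map of
resolutions and no relative spectral sequence is needed.
\end{abstract}

\maketitle

Homological stability for a sequence of spaces
\[\ldots\longrightarrow\cM_{n-1}\longrightarrow\cM_n\longrightarrow\cM_{n+1}\longrightarrow\ldots\]
means that the maps induce isomorphisms on $H_i$ once $n$ is large in terms of $i$.
Randal-Williams and Wahl \cite{RWW17} turned Quillen's method for proving this into a
general theorem about families of groups, and Krannich \cite{Kra19} extended their theorem
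to spaces. His input is a graded $E_1$-module $\cM=\coprod_n\cM_n$ over an $E_2$-algebra,
together with a point $X$ of degree $1$ in the algebra. Acting by $X$ gives the
stabilisation map $s=(-\oplus X)\colon\cM_n\to\cM_{n+1}$, and the iterates of $s$ assemble
into the \emph{canonical resolution} $R_\bullet(\cM)\to\cM$, recalled in
Section~\ref{sec:resolution}. Stability is deduced from the following hypothesis, in which
$k\ge2$.
\begin{equation}\tag{$*$}\label{hyp}
\text{The map }|R_\bullet(\cM)|_n\to\cM_n\text{ is }
\big\lfloor\tfrac{n-2+k}{k}\big\rfloor\text{-connected for all }n\ge1.
\end{equation}

The purpose of this paper is to give a simpler proof of the two main theorems of
\cite{Kra19}, whose lettering we keep. From that paper we use only the definitions of the
objects in the statements. The first theorem concerns constant local systems and
\emph{abelian} ones, meaning that each fundamental group acts through its abelianisation.

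\begin{bigthm}\label{thm:A}
Assume \eqref{hyp} and let $L$ be a local system on $\cM$. For $n\ge0$, the map
\[s_*\colon H_i(\cM_n;s^*L)\longrightarrow H_i(\cM_{n+1};L)\]
\begin{enumerate}
\item is bijective for $i\le\frac{n-1}{k}$ and surjective for $i\le\frac{n-2+k}{k}$ when
$L$ is constant, and
\item is bijective for $i\le\frac{n-2}{k}$ and surjective for $i\le\frac{n}{k}$ when $L$
is abelian and $k\ge3$.
\end{enumerate}
\end{bigthm}

The case $i=0$ and $L=\mathbf Z$ is a statement about path components.

\begin{bigcor}
Assume \eqref{hyp}. Two points $A,A'\in\cM_n$ with $n\ge1$ lie in the same path component
as soon as $A\oplus X$ and $A'\oplus X$ do.
\end{bigcor}

The second theorem concerns \emph{coefficient systems}: local systems $F$ with a map
$\sigma\colon F\to\Sigma F=s^*F$ whose iterates are invariant under braids. Their degree
is defined recursively through the kernel and cokernel of $\sigma$ (see
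Section~\ref{sec:systems}).

\begin{bigthm}\label{thm:C}
Assume \eqref{hyp} and let $F$ be a coefficient system of degree $r\ge0$ at $N\ge0$. For
$n\ge0$, the map
\[(s;\sigma)_*\colon H_i(\cM_n;F)\longrightarrow H_i(\cM_{n+1};F)\]
\begin{enumerate}
\item is bijective for $i\le\frac{n-rk-k}{k}$ and surjective for $i\le\frac{n-rk}{k}$
when $n\ge N$, and
\item is bijective for $i\le\frac{n-r-k}{k}$ and surjective for $i\le\frac{n-r}{k}$ when
$F$ has split degree $r$ at $N$, and also when $N=0$.
\end{enumerate}
\end{bigthm}

\begin{nrem}
These statements contain those of \cite{Kra19} and are slightly stronger. There,
bijectivity in Theorem~\ref{thm:A}(ii) is proved for $i\le\frac{n+1-k}{k}$, both parts of
Theorem~\ref{thm:C} require $n>N$, and its second part is proved only for split systems.
We omit $r=-1$, for which both groups vanish when $n\ge N$.
\end{nrem}

\subsection*{The method}
For a local system $L$, the resolution provides a double complex whose $p$th column has
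homology $H_*(\cM_{n-p};\Sigma^pL)$ and whose total homology vanishes in a range. Up to
sign, the last face map is a null-homotopic chain map into each row, so the row is exact
wherever this map is bijective (Lemma~\ref{lem:criterion}). This proves both parts of
Theorem~\ref{thm:A} in a single induction. The nature of $L$ matters only for one
differential.

For a coefficient system $F$ of degree $r$ at $0$, the subsystems $F\subseteq\Sigma^pF$
define a sub-double complex. The quotient has coefficients $\Sigma^pF/F$, which are built
from systems of degree $r-1$. These are stable by induction, so the same criterion makes
the quotient acyclic in a range. The subcomplex is then acyclic in a range too. All its
face maps induce the stabilisation map of $F$, and stability follows as it does for
constant coefficients.

\subsection*{Earlier work}
The proof of Theorem~\ref{thm:C} in \cite[Sect.\,4]{Kra19} follows the method of Dwyer
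\cite{Dwy80}, as developed in \cite{vdK80,RWW17}. It lifts $s$ to a map of resolutions,
identifies the resulting relative spectral sequence, and studies several maps between
relative homology groups, which depend on chosen homotopies. All of this is dispensed with
here. For Theorem~\ref{thm:A} the saving is smaller, since the constant case is Quillen's
argument in any event, but the separate analysis of all $d^1$-differentials for abelian
coefficients disappears. The use of conjugacy in the braid group $B_3$ at the end of that
proof is taken from \cite{RWW17,Kra19}, and the method for abelian coefficients goes back
to \cite{GRW18}.

Randal-Williams \cite{RW24} gave another proof of stability in this setting by identifying
the cofibre of the resolution with derived indecomposables. It relies on Damiolini's
theorem on arc complexes, on Arnold's stability theorem for braid groups, and on cellular
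approximation of modules. We need none of these.

Closest to our treatment of Theorem~\ref{thm:C} is work on discrete groups by Putman
\cite{Put} and by Miller, Patzt, and Petersen \cite{MPP}. Our subcomplex is a topological
counterpart of the complexes they use, and the plan of proving a vanishing result for it
and then arguing as for constant coefficients is theirs. For symmetric groups,
\cite[Thm\,A]{Put} already gives the range of Theorem~\ref{thm:C}(ii) without a splitting,
and our reduction to $N=0$ uses the exact sequence by which Putman passes to his
Theorem~A$'$. In both papers the vanishing result is a separate theorem, which Putman
proves using links in Cohen--Macaulay complexes. The point that we believe to be new is
that vanishing follows at once from stability in degree $r-1$, applied to the quotient.
Null-homotopies like the one we use are familiar from representation stability
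\cite{CEFN14,PS17}.

\section{Preliminaries}
We fix conventions, recall standard facts, and prove the acyclicity criterion. Spaces are
compactly generated and paths are Moore paths.

\subsection{Homology with local coefficients}
As in \cite{Kra19}, a morphism $x\to y$ in the fundamental groupoid $\Pi(Y)$ is a class of
paths from $y$ to $x$, and a local system is a functor from $\Pi(Y)$ to abelian groups. We
write $C_*(Y;L)$ for normalised singular chains, which are exact in $L$. A map $f$ and a
morphism $\eta\colon L\to f^*L'$ induce a chain map $(f;\eta)$. If the tracks of a
homotopy define the natural isomorphism $h\colon f_0\to f_1$ on fundamental groupoids,
then $(f_0;\eta)$ and $(f_1;L'(h)\eta)$ agree on homology. A weak equivalence induces
isomorphisms on homology and an equivalence between the categories of local systems.

\subsection{Augmented semi-simplicial spaces}\label{sec:semisimplicial}
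We index an augmented semi-simplicial space $Y_\bullet$ by the number of vertices. Thus
$Y_0$ is the base, $Y_p$ is the space of $(p-1)$-simplices, and the face maps are
$d_0,\ldots,d_{p-1}\colon Y_p\to Y_{p-1}$. The augmentations $Y_p\to Y_0$ and
$|Y_\bullet|\to Y_0$ are denoted by $\varepsilon$.

We use three standard facts (see \cite[Sect.\,1 and Thm\,2.2]{ERW19}). Levelwise weak
equivalences realise to weak equivalences. An augmentation with an extra degeneracy
realises to a weak equivalence. Finally, for a local system $L$ on $Y_0$, the double
complex with columns $C_*(Y_p;\varepsilon^*L)$ for $p\ge0$ and horizontal differential
$d=\sum_j(-1)^jd_j$ has total homology $H_*(Y_0,|Y_\bullet|;L)$. The last fact holds
because the Eilenberg--Zilber map from the columns $p\ge1$ to
$C_*(|Y_\bullet|;\varepsilon^*L)$ respects the augmentations and is a quasi-isomorphism on
the quotients of the skeletal filtration.

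The homology of a double complex always means its total homology. Its spectral sequence is
the one whose term $E^1_{p,q}$ is the $q$th homology of the $p$th column.

\subsection{An acyclicity criterion}

\begin{lem}\label{lem:criterion}
Let $C$ and $C'$ be chain complexes, let $u\colon C'_*\to C_{*+1}$ be a graded
homomorphism, and put $\tau=du-ud\colon C'_*\to C_*$. If $\tau$ is surjective in degree
$p$ and injective in degree $p-1$, then $H_p(C)=0$.
\end{lem}

\begin{proof}
We have $\tau d=dud=-d\tau$. Write a cycle $x\in C_p$ as $\tau y$. Then $\tau dy=-dx=0$,
so $dy=0$, and hence $x=duy$.
\end{proof}

\section{The canonical resolution}\label{sec:resolution}
This section recalls the canonical resolution and extracts a double complex from it. We
fix $\cM$ and $X$, and assume \eqref{hyp} from now on. Points of infinite degree, which
\cite{Kra19} permits, play no role and are discarded. We set $\cM_n=\varnothing$ for
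$n<0$.

\subsection{The definition}
The following summarises the definitions in \cite[Sect.\,2.1--2.2]{Kra19}. Let $\cO(p)$ be
the space of operations by which $p$ unordered elements of the algebra act on the module,
and write $\theta$ for the action. An operation $c\in\cO(1)$ defines $s=\theta(c;-,X)$.
Its iterates $c_p\in\cO(p)$ define $s^p(A)=A\oplus X^p$, where $X^p$ abbreviates
$X^{\oplus p}$. The space $\cO(p)$ is a classifying space for the braid group $B_p$, so a
braid $g\in B_p$ gives an automorphism $A\oplus g$ of $A\oplus X^p$ in $\Pi(\cM)$. It is
natural in $A$ and compatible with juxtaposition of braids. We write $b_{p,q}\in B_{p+q}$
for the braiding of $X^p$ with $X^q$, and put
\[\beta_j=b_{j,1}\in B_{j+1}.\]
We also regard $\beta_j$ as an element of $B_p$ for $p>j$, by adding trivial strands on
the right. Note that $\beta_0=1$.

The resolution is indexed by a topological category $\Dthick$ with objects
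$[0],[1],\ldots$. A morphism $[q]\to[p]$ is a pair $(e,\mu)$, where $e\in\cO(p-q)$ and
$\mu$ is a path in $\cO(p+1)$ from $c_{p+1}$ to the operation ``$e$, followed by
$c_{q+1}$''. The space of all such pairs is homotopy discrete, being a homotopy fibre of
$K(B_{p-q},1)\to K(B_{p+1},1)$. One keeps one component for each morphism of the
semi-simplicial category $\Dinj$. This gives a functor $\pi\colon\Dthick\to\Dinj$ that is
the identity on objects and a weak equivalence on morphism spaces. The component over the
$j$th coface $\delta_j\colon[p-1]\to[p]$ is that of $(c,\mu_j)$, where $\mu_j$ is a loop
representing $\beta_j^{-1}\in B_{p+1}$.

\begin{dfn}
The \emph{canonical resolution} is the contravariant functor on $\Dthick$ given by
\[R_p(\cM)=\{(A,\zeta)\mid A\in\cM,\ \zeta\text{ a path in $\cM$ ending at }s^{p+1}(A)\},\]
\[(e,\mu)^*(A,\zeta)=\big(\theta(e;A,X^{p-q}),\ \zeta\cdot\theta(\mu;A,X^{p+1})\big).\]
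It is augmented over $\cM$ by $(A,\zeta)\mapsto\zeta(0)$. Its realisation
$|R_\bullet(\cM)|$ is the bar construction $B(R_\bullet(\cM),\Dthick,*)$. A subscript $n$
on a space over $\cM$ denotes the preimage of $\cM_n$.
\end{dfn}

\subsection{The double complex}
We first make the resolution strict, by the usual homotopy Kan extension.

\begin{lem}\label{lem:strict}
There is an augmented semi-simplicial space $Y_\bullet$ with $Y_0=\cM$, together with weak
equivalences $\iota_p\colon\cM\to Y_p$ satisfying $\varepsilon\iota_p=s^p$, such that
\begin{enumerate}
\item $|Y_\bullet|$ is weakly equivalent to $|R_\bullet(\cM)|$ over $\cM$, and
\item for $0\le j<p$, there is a homotopy whose tracks
$d_j\iota_p(A)\to\iota_{p-1}s(A)$, viewed as morphisms in $\Pi(Y_{p-1})$, are sent by
$\varepsilon$ to $A\oplus\beta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Abbreviate $R_\bullet(\cM)$ to $R$ and set $Y_{p+1}=B(R,\Dthick,\Dinj([p],\pi-))$ for
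$p\ge0$, with face maps given by precomposition. Realising in $p$ turns
$\Dinj([p],\pi-)$ into a diagram of simplices. Collapsing these proves (i).

The map $R_p\to Y_{p+1}$, $x\mapsto(x,\id)$, factors through
$B(R,\Dthick,\Dthick([p],-))$. The first factor is a section of an augmentation that has
an extra degeneracy, and the second is induced by $\pi$, so both are weak equivalences.
Precomposing with the equivalence $A\mapsto(A,\mathrm{const})$ defines $\iota_{p+1}$, and
we take $\iota_0=\id$.

For the augmentation $Y_1\to Y_0$, the constant homotopy proves (ii). For the other faces,
let $f=(c,\mu_j)$. The $1$-simplices $(x,f,\id)$ form a homotopy over $\cM$ from
$d_j(x,\id)=(x,\delta_j)$ to $(f^*x,\id)$. For $x=(A,\mathrm{const})$ we have
$f^*x=(sA,\theta(\mu_j;A,X^{p+1}))$, and we continue by shrinking this path to its
endpoint. The resulting path from $d_j\iota_{p+1}(A)$ to $\iota_ps(A)$ lies over
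$A\oplus\beta_j^{-1}$. By our convention on $\Pi$, this is the assertion.
\end{proof}

For a local system $L$ on $\cM$, write $\Sigma L=s^*L=L(-\oplus X)$. Let $K_n(L)$ be the
double complex of Section~\ref{sec:semisimplicial} for the part of $Y_\bullet$ over
$\cM_n$. By \eqref{hyp} and Lemma~\ref{lem:strict}(i),
\begin{equation}\label{eq:vanishing}
H_i(K_{n+1}(L))=0\qquad\text{if }n\ge0\text{ and }n\ge k(i-1)+1.
\end{equation}
By Lemma~\ref{lem:strict}(ii), the maps $\iota_p$ identify the first page of the spectral
sequence of $K_{n+1}(L)$, and the action of the face maps on it, as
\begin{equation}\label{eq:faces}
E^1_{p,q}=H_q(\cM_{n+1-p};\Sigma^pL),\qquad d_j=\big(s;L(-\oplus\beta_j)\big)_*.
\end{equation}
In particular $d_0=s_*$, and every $d_j$ is an automorphism followed by $s_*$.

\section{Stability with constant and abelian coefficients}
We prove Theorem~\ref{thm:A} using the spectral sequence \eqref{eq:faces} of $K_{n+1}(L)$.

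\subsection{The rows of the spectral sequence}
The following lemma holds for every local system $L$.

\begin{lem}\label{lem:rows}
Let $p\ge1$. Then $E^2_{p,q}=0$ if, of the two maps
\[H_q(\cM_{n-p};\Sigma^{p+1}L)\xrightarrow{\ s_*\ }H_q(\cM_{n+1-p};\Sigma^pL)
\xrightarrow{\ s_*\ }H_q(\cM_{n+2-p};\Sigma^{p-1}L),\]
the first is surjective and the second is injective.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:criterion} to the row $C=E^1_{*,q}$, the complex $C'_p=C_{p+1}$ with
differential $\sum_{j<p}(-1)^jd_j$, and $u=\id$. In degree $p$ we have $\tau=(-1)^pd_p$,
which differs from $s_*$ by an automorphism.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
We consider either all constant or all abelian local systems. Both classes are preserved
by $\Sigma$. Define thresholds by
\[\begin{array}{lll}
a_0=0,\quad a_i=k(i-1)+2\ \ (i\ge1),\quad& a_i'=ki+1\quad&\text{in the constant case,}\\[2pt]
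a_i=ki,& a_i'=ki+2&\text{in the abelian case.}
\end{array}\]
In both cases the sequence $a_0,a_0',a_1,a_1',\ldots$ increases by at least $1$ at each
step; in the abelian case this is the assumption $k\ge3$. We show by induction on $i$
that, for every $L$ in the class, $s_*$ is surjective on $H_i$ for $n\ge a_i$ and
injective for $n\ge a_i'$.

By the inductive hypothesis and Lemma~\ref{lem:rows}, we have $E^2_{p,q}=0$ whenever
$p\ge1$, $q<i$, and $n+1-p\ge a_q'$. Let $e\in\{0,1\}$ and $n\ge a_i+e$. No differential
$d^{l+1}$ with $l\ge1$ leaves the position $(e,i)$. The one that enters it starts at
$(p,q)=(e+l+1,i-l)$, where the $E^2$-page vanishes: either $q<0$, or
\[n+1-p\ \ge\ a_i-l\ \ge\ a'_{i-l}.\]
Hence $E^2_{e,i}=E^\infty_{e,i}$. With \eqref{eq:vanishing}, this gives
\[E^2_{0,i}=0\ \text{ for }n\ge a_i\qquad\text{and}\qquad E^2_{1,i}=0\ \text{ for }n\ge a_i'.\]
The first equation is the surjectivity of $s_*$. The second says that the kernel of $s_*$
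is the image of $d_0-d_1\colon E^1_{2,i}\to E^1_{1,i}$, so it remains to see that this map
is zero for $n\ge a_i'$.

For constant $L$ this is clear from \eqref{eq:faces}. For abelian $L$ we have
$n-2\ge a_i$, so $d_0\colon E^1_{3,i}\to E^1_{2,i}$ is surjective by what was just shown,
applied to $\Sigma^2L$. On $E^1_{3,i}$,
\[d_1d_0=\big(s^2;L(-\oplus X\oplus b_{1,1})\big)_*
=\big(s^2;L(-\oplus b_{1,1}\oplus X)\big)_*=d_0d_1=d_0d_0.\]
The second equality holds because the two standard generators of $B_3$ are conjugate, and
the last is a face relation. Thus $d_0-d_1=0$ on $E^1_{2,i}$. \qed

\section{Stability with twisted coefficients}
After recalling coefficient systems, we prove Theorem~\ref{thm:C} for $N=0$ and then
reduce the general case to this one. Theorem~\ref{thm:A} is not used.

\subsection{Coefficient systems of finite degree}\label{sec:systems}
The two definitions below are those of \cite[Sect.\,4.1]{Kra19}.

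\begin{dfn}
A \emph{coefficient system} is a local system $F$ on $\cM$ with a morphism of local systems
$\sigma\colon F\to\Sigma F$ whose iterates $\sigma^p_A\colon F(A)\to F(A\oplus X^p)$
satisfy
\begin{equation}\label{eq:trivial}
F(A\oplus g)\,\sigma^p_A=\sigma^p_A\qquad\text{for all }g\in B_p.
\end{equation}
Morphisms of coefficient systems are required to commute with $\sigma$. The
\emph{suspension} of $F$ is $\Sigma F$ with the structure map
$\sigma^{\Sigma F}_A=F(A\oplus b_{1,1})\,\sigma_{A\oplus X}$.
\end{dfn}

The $p$th iterate of $\sigma^{\Sigma F}$ is $F(A\oplus b_{1,p})\sigma^p_{A\oplus X}$, and
$(g\oplus X)b_{1,p}=b_{1,p}(X\oplus g)$, so $\Sigma F$ again satisfies \eqref{eq:trivial}.
Kernels and cokernels are formed pointwise, and $\Sigma$ is an exact endofunctor on
coefficient systems. By \eqref{eq:trivial} for $p=2$, the map $\sigma\colon F\to\Sigma F$
is a morphism of coefficient systems. We denote its kernel and cokernel by $\ker F$ and
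$\coker F$. Induction on $p$, using
$b_{p+1,1}=(b_{1,1}\oplus X^p)(X\oplus b_{p,1})$, gives
\begin{equation}\label{eq:structure}
\sigma^{\Sigma^pF}_A=F(A\oplus\beta_p)\,\sigma_{A\oplus X^p}.
\end{equation}

\begin{dfn}
A coefficient system $F$ has \emph{degree}, or \emph{split degree}, $-1$ at
$N\in\mathbf Z$ if it vanishes on $\cM_n$ for all $n\ge N$. For $r\ge0$, it has
\emph{degree $r$ at $N$} if $\ker F$ has degree $-1$ at $N$ and $\coker F$ has degree
$r-1$ at $N-1$. It has \emph{split degree $r$ at $N$} if $\sigma$ is a split monomorphism
of coefficient systems and $\coker F$ has split degree $r-1$ at $N-1$.
\end{dfn}

Split degree $r$ at $N$ implies degree $r$ at $N$, and all $N\le0$ give the same
condition.

\begin{lem}\label{lem:shift}
If $F$ has degree $r$ at $N$, then $\Sigma F$ has degree $r$ at $N-1$.
\end{lem}

\begin{proof}
This is clear for $r=-1$. By \eqref{eq:structure} and the identity
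$(X\oplus b_{1,1})b_{2,1}=b_{2,1}(b_{1,1}\oplus X)$, the map $F(-\oplus b_{1,1})$ is an
automorphism of the coefficient system $\Sigma^2F$. The morphisms $\sigma^{\Sigma F}$ and
$\Sigma(\sigma)$ differ by this automorphism, so $\ker\Sigma F=\Sigma\ker F$ and
$\coker\Sigma F\cong\Sigma\coker F$. Now induct on $r$.
\end{proof}

We write $t=(s;\sigma)_*$ for the stabilisation map of any coefficient system, and
$\Rel_*(F)_n$ for the homology of the mapping cone of
$(s;\sigma)\colon C_*(\cM_n;F)\to C_*(\cM_{n+1};F)$. Thus $\Rel_i(F)_n=0$ if and only if
$t$ is surjective on $H_i(\cM_n;F)$ and injective on $H_{i-1}(\cM_n;F)$. A short sequence
of coefficient systems that is exact on $\cM_n$ and $\cM_{n+1}$ induces a long exact
sequence in $\Rel_*(-)_n$.

\subsection{Twisted stability for $N=0$}

\begin{thm}\label{thm:main}
If $F$ has degree $r\ge0$ at $0$, then $\Rel_i(F)_n=0$ for $n\ge ki+r$.
\end{thm}

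For such $F$, the morphism $\sigma^p\colon F\to\Sigma^pF$ is the composite of the
monomorphisms $\Sigma^j(\sigma)$ for $0\le j<p$. Its cokernel
\[G_p=\Sigma^pF/F\]
is therefore a coefficient system with a finite filtration whose quotients are the
$\Sigma^j\coker F$ for $0\le j<p$. These have degree $r-1$ at $0$ by
Lemma~\ref{lem:shift}.

\begin{lem}\label{lem:subcomplex}
There is a short exact sequence of double complexes $0\to P_n\to K_n(F)\to Q_n\to0$,
compatible with the face maps, such that
\begin{enumerate}
\item the $p$th column of $P_n$ has homology $H_*(\cM_{n-p};F)$, and each $d_j$ acts as
$t$, and
\item the $p$th column of $Q_n$ has homology $H_*(\cM_{n-p};G_p)$, and $d_j$ acts as the
map induced by $(s;F(-\oplus\beta_j))$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\iota_p$ is a weak equivalence, there is a unique local subsystem
$F^{(p)}\subseteq\varepsilon^*F$ on $Y_p$ that pulls back to
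$\sigma^p(F)\subseteq\Sigma^pF$. By \eqref{eq:trivial},
\[F(A\oplus\beta_j)\,\sigma^p_A=\sigma^p_A=\sigma^{p-1}_{A\oplus X}\,\sigma_A.\]
In view of Lemma~\ref{lem:strict}(ii), this shows that
$F^{(p)}\subseteq d_j^*F^{(p-1)}$ at the points $\iota_p(A)$, and hence everywhere. So the
chains with coefficients in the $F^{(p)}$ form a sub-double complex $P_n$ of $K_n(F)$, and
we let $Q_n$ be the quotient. The homotopies of Lemma~\ref{lem:strict}(ii) identify the
faces of $P_n$ and $Q_n$ just as in \eqref{eq:faces}. This gives (ii), and (i) follows
from the displayed equation on identifying $F$ with $\sigma^p(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $r$ and, for fixed $r$, on $i\ge0$. Let $n\ge ki+r$.

\smallskip\noindent\emph{Step 1: $H_{i+1}(Q_{n+1})=0$.}
We first claim that
\begin{equation}\label{eq:lower}
\Rel_q(G_p)_{n-p}=0\qquad\text{for }p,q\ge0\text{ with }p+q=i+1.
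\end{equation}
If $r=0$ or $p=0$, then $G_p=0$. Otherwise $n-p\ge kq+k(p-1)+r-p\ge kq+r-1$, and the claim
follows from the theorem in degree $r-1$, applied to the filtration quotients of $G_p$.

Let $C$ and $C'$ be the $q$th rows of the $E^1$-pages of $Q_{n+1}$ and $Q_n$. The morphism
$G_p\to G_{p+1}$ induced by $\sigma_{A\oplus X^p}$ defines
\[u\colon C'_p=H_q(\cM_{n-p};G_p)\longrightarrow H_q(\cM_{n-p};G_{p+1})=C_{p+1}.\]
For $j<p$, the braid $\beta_j\in B_{p+1}$ does not involve the last strand, so $d_ju=ud_j$
by naturality of $\sigma$. By \eqref{eq:structure}, the remaining composite $d_pu$ is the
stabilisation map $t$ of $G_p$. Hence $du-ud=(-1)^pt$ on $C'_p$. If $p+q=i+1$, then this
map is surjective in degree $p$ by \eqref{eq:lower} for $(p,q)$, and injective in degree
$p-1$ by \eqref{eq:lower} for $(p-1,q+1)$ (vacuously so if $p=0$). By
Lemma~\ref{lem:criterion}, the $E^2$-page of $Q_{n+1}$ vanishes in total degree $i+1$.

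\smallskip\noindent\emph{Step 2: $H_i(P_{n+1})=0$.}
In the exact sequence
\[H_{i+1}(Q_{n+1})\longrightarrow H_i(P_{n+1})\longrightarrow H_i(K_{n+1}(F)),\]
the outer terms vanish by Step 1 and \eqref{eq:vanishing}.

\smallskip\noindent\emph{Step 3: $\Rel_i(F)_n=0$.}
Filter $P_{n+1}$ by pairs of columns, and let $T_j$ be the subquotient formed by the
columns $2j$ and $2j+1$. On homology, the differential between these columns is an
alternating sum of $2j+1$ copies of $t$, so it equals
$t\colon H_*(\cM_{n-2j};F)\to H_*(\cM_{n+1-2j};F)$. Consequently,
\[H_{q+2j}(T_j)=0\quad\Longleftrightarrow\quad\Rel_q(F)_{n-2j}=0.\]
Let $j\ge1$ and $q=i+1-2j$. Then $q<i$, and $n-2j\ge kq+r$ because $k(2j-1)\ge2j$. So
$H_{i+1}(T_j)=0$, by induction on $i$ if $q\ge0$ and trivially if $q<0$. It follows that
$H_{i+1}(P_{n+1}/T_0)=0$. With Step 2 this gives $H_i(T_0)=0$, which is the assertion.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}
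For (i), it suffices to show that $\Rel_i(F)_n=0$ whenever $n\ge N$ and $n\ge k(i+r)$. We
induct on $N$, for all $r$ and $i$ at once; the statement is trivially true for $r=-1$ as
well. The case $N=0$ follows from Theorem~\ref{thm:main}. For $N\ge1$ and $n\ge N$, the
sequence $0\to F\to\Sigma F\to\coker F\to0$ is exact on $\cM_n$ and $\cM_{n+1}$, and so is
\[\Rel_{i+1}(\coker F)_n\longrightarrow\Rel_i(F)_n\longrightarrow\Rel_i(\Sigma F)_n.\]
The system $\coker F$ has degree $r-1$ at $N-1$, and $\Sigma F$ has degree $r$ at $N-1$ by
Lemma~\ref{lem:shift}. Both outer terms therefore vanish by induction.

For (ii), it suffices to show that $\Rel_i(F)_n=0$ for $n\ge ki+r$. If $N=0$, this is
Theorem~\ref{thm:main}. If $F$ has split degree $r$ at $N$, then applying powers of
$\Sigma$ to a retraction of $\sigma$ exhibits $F$ as a retract of $\Sigma^NF$. The latter
has degree $r$ at $0$ by Lemma~\ref{lem:shift}, so Theorem~\ref{thm:main} applies to it,
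and the vanishing passes to the retract $F$. \qed

\end{document}
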